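\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}_f}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\pint}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}

\title{Spines, skeletons and the recovery of the genealogy\\ of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

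\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a super-Brownian motion on $\R^d$ with branching mechanism $-\beta z+\psi_0(z)$, where
\[
\psi_0(z)=\alpha z^2+\int_{(0,\infty)}\big(e^{-yz}-1+yz\big)\,\Pi(dy),
\]
and let $H$ be its historical process. We ask when $H$ is a function of $X$. For quadratic branching, Barlow and Perkins (1994) proved that it is if $d\ge5$, outlined a proof that it is not if $d\le 3$, and left the case $d=4$ open. We prove that $H$ can be recovered in dimension four. More generally, under a mild growth condition on $\psi_0$, the processes $H$ and $X$ generate the same filtration if and only if
\[
d\ge3\qquad\text{and}\qquad\int_1^\infty\psi_0(z)\,z^{-1-\frac{d}{d-2}}\,dz=\infty .
\]
Necessity holds without the growth condition. It is proved by spine techniques.
\end{abstract}

\section{Introduction}

A superprocess records where the mass of a population lies at each time. Its historical process, constructed by Dawson and Perkins \cite{DP} and Dynkin \cite{Dy}, also records the path along which each piece of mass arrived there. Barlow and Perkins \cite{BP} asked whether the second description really contains more information than the first. For super-Brownian motion with quadratic branching they showed that it does not when $d\ge5$, and they outlined an argument that it does when $d\le3$. They left the critical dimension $d=4$ unresolved and, to our knowledge, it has remained so. In this article we settle it. We also find the exact threshold for general branching mechanisms, with complete proofs on both sides.

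Our proof of non-recovery adapts a spine estimate of Eckhoff, Kyprianou and Winkel \cite{EKW}. They prove a law of large numbers by reducing it to a statement about a few distinguished particles, the skeleton or the spine, and by treating the remaining mass as immigration along their paths. The recovery problem turns out to depend only on whether one typical line of descent can meet an unrelated family. If it cannot, a martingale function carried along that line keeps families apart. If it can, a skeleton with three branches produces two genealogies for the same population.

The model, the assumptions and the results are stated in Sections~\ref{sec:model}--\ref{sec:results}. Earlier work and the ideas of proof are discussed in Sections~\ref{sec:lit} and~\ref{sec:outline}.

\subsection{Model and notation}\label{sec:model}

Let $\M$ be the space of finite measures on $\R^d$ with the weak topology. We write $\pint{f,\mu}=\int f\,d\mu$ and $|\mu|=\mu(\R^d)$, and $\supp\mu$ is the closed support of $\mu$. Open balls are denoted by $B(x,r)$, and $p_t$ is the transition density of standard Brownian motion. Expectations are written $P[\,\cdot\,]$. The letters $c$ and $C$ stand for positive constants that may change between occurrences.

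Fix $\beta\in\R$, $\alpha\ge0$ and a measure $\Pi$ on $(0,\infty)$ with $\int(y\wedge y^2)\,\Pi(dy)<\infty$. Let $\psi(z)=-\beta z+\psi_0(z)$ with $\psi_0$ as in the abstract. \emph{We assume throughout that $\psi_0\not\equiv0$.} The derivative
\begin{equation}\label{eq:psiprime}
\psi_0'(z)=2\alpha z+\int_{(0,\infty)}y\big(1-e^{-yz}\big)\,\Pi(dy)
\end{equation}
is increasing and concave and vanishes at $0$. Hence, for $z>0$ and $\lambda\ge1$,
\begin{equation}\label{eq:elementary}
\lambda\psi_0(z)\le\psi_0(\lambda z)\le\lambda^2\psi_0(z),\qquad \psi_0'(z)\le\frac{2\psi_0(z)}{z},\qquad\psi_0'(z)\le C(1+z).
\end{equation}

Super-Brownian motion started from $\mu\in\M$ is the c\`adl\`ag $\M$-valued Markov process $X$, with law $P_\mu$, such that
\[
P_\mu\big[e^{-\pint{f,X_t}}\big]=e^{-\pint{u_f(\cdot,t),\mu}}
\]
for bounded measurable $f\ge0$. Here $u_f$ is the nonnegative mild solution of $\partial_tu=\frac12\Delta u-\psi(u)$ with $u(\cdot,0)=f$.

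The \emph{historical process} $H$ is the superprocess with the same branching mechanism whose motion is the Brownian path process; see \cite{DP,Dy}. We use its c\`adl\`ag version. Thus $H_t$ is a finite measure on continuous paths $\omega$ stopped at time $t$, and
\[
X_t(A)=H_t(\{\omega\colon\omega_t\in A\}).
\]
For $0\le t\le\infty$, let $\cH_t$ and $\cX_t$ be the $\sigma$-algebras generated up to time $t$ by $H$ and by $X$, each completed by all null sets. Clearly $\cX_t\subseteq\cH_t$.

\subsection{Statement of assumptions}

The first assumption says that $\psi_0$ grows superlinearly on all large scales.

\begin{ass}[Growth]\label{as:growth}
There are $p>1$ and $c>0$ such that $\psi_0(\lambda z)\ge c\lambda^p\psi_0(z)$ for all $\lambda\ge1$ and $z\ge1$.
\end{ass}

This holds whenever $\alpha>0$. By Potter's bounds it also holds whenever $\psi_0$ is regularly varying at infinity with index greater than one. The second assumption is the one that decides the problem.

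\begin{ass}[Divergence]\label{as:div}
We have $d\ge3$ and
\[
\int_1^\infty\psi_0(z)\,z^{-1-\frac d{d-2}}\,dz=\infty.
\]
\end{ass}

Since $\psi_0(z)\le Cz^2$ for $z\ge1$, Assumption~\ref{as:div} always fails for $d\le3$. If $\alpha>0$, it holds exactly when $d\ge4$.

\subsection{Statement of the main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $X_0=\mu\in\M$ be nonzero.
\begin{itemize}
\item[\rm(i)] If Assumptions~\ref{as:growth} and~\ref{as:div} hold, then $\cH_t=\cX_t$ for all $t\in[0,\infty]$.
\item[\rm(ii)] If Assumption~\ref{as:div} fails, then $\cH_\infty\ne\cX_\infty$.
\end{itemize}
\end{theorem}

The special case $\Pi=0$ answers the question left open in \cite{BP}.

\begin{corollary}\label{cor:four}
For quadratic branching, historical Brownian motion can be recovered from super-Brownian motion if and only if $d\ge4$.
\end{corollary}

In the supercritical case the same test decides whether the skeleton can be seen from $X$. For $s>0$ and open $A\subseteq\R^d$, let $S_{s,A}$ be the event that the descendants of the mass in $A$ at time $s$ never die out. In the language of \cite{BKM,EKW}, this is the event that the skeleton of prolific individuals has a particle in $A$ at time $s$.

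\begin{corollary}\label{cor:skeleton}
Let $\beta>0$ and $\mu\neq0$, and suppose that Assumption~\ref{as:growth} holds. Then all the events $S_{s,A}$ belong to $\cX_\infty$ if and only if Assumption~\ref{as:div} holds.
\end{corollary}

Two limitations should be noted. We do not know whether Assumption~\ref{as:growth} can be dropped from Theorem~\ref{thm:main}(i). Also, the proof of that part shows that $H$ is a measurable function of $X$, but it gives no explicit reconstruction procedure.

\subsection{Literature review}\label{sec:lit}

The closest work is that of Barlow and Perkins \cite{BP}, which also contains extensions to stable branching. For quadratic branching, the case $d\ge5$ of Corollary~\ref{cor:four} is their theorem, and the case $d\le3$ is the statement whose proof they outline. The new results here are the critical dimension and the integral test, including its boundary cases.

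The difficulty comes from collisions. Barlow, Evans and Perkins \cite{BEP} showed that the space-time supports of two independent quadratic super-Brownian motions can meet if and only if $d\le5$. So in dimension four different families do touch. A single Brownian path, however, misses an independent super-Brownian motion when $d\ge4$. This distinction is familiar from \cite{BP} and from the work of Evans and Perkins \cite{EP} on competing species, and the heuristic that such meetings govern recovery is not ours. What we add is a proof that a typical path still misses the other population when the two are strongly dependent.

Skeleton decompositions go back to Evans and O'Connell \cite{EO} and Engl\"ander and Pinsky \cite{EnP}; see \cite{BKM} for general mechanisms. In \cite{EKW} a skeleton is built from an arbitrary \emph{martingale function}, that is, a function $w$ for which $e^{-\pint{w,X_t}}$ is a martingale. Spine decompositions of superprocesses appear in \cite{DP,Ev}. Proving uniform integrability by a bound under the size-biased law is the method of Lyons, Pemantle and Peres \cite{LPP}, and we use it in the form given in \cite[Section~2.2]{EKW}.

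We borrow three further tools. The passage from pathwise uniqueness to measurability is that of Yamada and Watanabe \cite{YW}. The use of exploding solutions to control supports is due to Iscoe \cite{Is}. Finally, the integral in Assumption~\ref{as:div} is the classical one in the theory of isolated singularities of $\Delta u=\psi_0(u)$; see Brezis and V\'eron \cite{BV} and V\'azquez and V\'eron \cite{VV}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

For part~(i), take two genealogies that are conditionally independent given $X$. Let $U$ be a family according to the first, and let $V$ be the complement of the corresponding family according to the second. Both are superprocesses, and their branching is correlated only where they overlap. We must show that no overlap ever appears.

To do this, follow a spine of $U$ and centre a function $w$ at its position. Seen from the spine, a particle of $V$ moves with generator $\Delta$. So $w$ should solve $\Delta w=\psi_0(w)$, and in fact a supersolution is enough. Then $e^{-\pint{w,V_t}}$ is the probability that a Poisson sample with intensity $wV_t$ is empty. Heuristically, this sample is the skeleton of those lines of $V$ that will come close to the spine. Under our assumptions, $w$ can be taken arbitrarily large near the spine and arbitrarily small away from it. The correlation between $U$ and $V$ acts only when the spine lies in the support of $V$, and there $e^{-\pint{w,V_t}}$ is negligible. The void probability is therefore almost a submartingale, and it starts close to one.

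For part~(ii), we use a skeleton in which two Brownian paths meet and a third leaves from the meeting point. All three carry immigration. The mass along the third path can be assigned to either of the first two without changing the total population. When Assumption~\ref{as:div} fails, a spine estimate shows that both assignments have absolutely continuous laws. No function of the total population can then name the correct one.

\subsection{Overview}

Section~\ref{sec:prelim} introduces splittings, the functions $w$ and the spine decomposition. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main}(i) to a separation property, which is proved in Section~\ref{sec:separation}. Section~\ref{sec:regraft} treats the skeleton with three branches and completes the proofs. Section~\ref{sec:examples} contains examples, and the appendix proves a lemma on an ordinary differential equation.

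\section{Preliminaries}\label{sec:prelim}

\subsection{Splittings and local couplings}

Let $(\F_t)$ be a filtration satisfying the usual conditions, and let $s\ge0$. An adapted c\`adl\`ag $\M$-valued process $(U_t)_{t\ge s}$ with $P[|U_s|]<\infty$ is an \emph{$(\F_t)$-superprocess} if
\[
P\big[e^{-\pint{f,U_t}}\,\big|\,\F_r\big]=e^{-\pint{u_f(\cdot,t-r),U_r}}
\]
for all $s\le r\le t$ and all bounded continuous $f\ge0$.

We use the standard semimartingale description of such a process; see \cite{ER} or \cite[Chapter~7]{Li}. The jumps of $U$ have the form $y\delta_x$, with compensator $U_{r-}(dx)\,\Pi(dy)\,dr$. For smooth $f$ that is bounded together with its derivatives,
\begin{equation}\label{eq:MP}
\pint{f,U_t}=\pint{f,U_s}+\int_s^t\pint{\tfrac12\Delta f+\beta f,U_r}\,dr+M^U_t(f)+N^U_t(f).
\end{equation}
Here $M^U$ is a continuous orthogonal martingale measure with intensity $2\alpha U_r(dx)\,dr$, and $N^U(f)$ is the compensated sum of the jumps. In particular,
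\begin{equation}\label{eq:mass}
P[|U_T|]=e^{\beta(T-s)}P[|U_s|]\qquad\text{and}\qquad P\Big[\sup_{s\le r\le T}|U_r|\Big]<\infty .
\end{equation}
For the second statement, note that the compensated jumps with $y>1$ have integrable variation, and that the remaining martingale terms are square integrable.

\begin{definition}
Let $X$ be an $(\F_t)$-superprocess on $[s,\infty)$. An adapted c\`adl\`ag process $Y$ with $0\le Y_t\le X_t$ \emph{splits} $X$ if
\begin{equation}\label{eq:split}
P\big[e^{-\pint{f,Y_t}-\pint{g,X_t-Y_t}}\,\big|\,\F_r\big]=e^{-\pint{u_f(\cdot,t-r),Y_r}-\pint{u_g(\cdot,t-r),X_r-Y_r}}
\end{equation}
for all $s\le r\le t$ and all bounded continuous $f,g\ge0$.
\end{definition}

Equivalently, $(Y,X-Y)$ is a superprocess on $\R^d\times\{1,2\}$ whose motion keeps the label fixed. The description above, applied on this space, shows that $M^Y$ and $M^{X-Y}$ are orthogonal and that $Y$ and $X-Y$ never jump together.

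The basic example comes from $H$. If $\Lambda$ is a Borel set of paths that depends only on $(\omega_r)_{r\le s}$, then
\begin{equation}\label{eq:family}
Y_t(A)=H_t(\{\omega\in\Lambda\colon\omega_t\in A\}),\qquad t\ge s,
\end{equation}
satisfies \eqref{eq:split} with $\cH_r$ in place of $\F_r$. This is the branching property of $H$. We always take c\`adl\`ag versions. By right-continuity, \eqref{eq:split} persists under the usual augmentation of the filtration.

\begin{definition}\label{def:local}
Two $(\F_t)$-superprocesses $U$ and $V$ on $[s,\infty)$ are \emph{locally coupled} if the following two conditions hold.
\begin{itemize}
\item[(a)] There is a predictable measure-valued process $O$ with $0\le O_r\le V_{r-}$ such that, for all test functions $f$ and $g$, the covariation of $M^U(f)$ and $M^V(g)$ is $2\alpha\int_s^t\pint{fg,O_r}\,dr$.
\item[(b)] Whenever $U$ and $V$ jump at the same time, their jumps are equal.
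\end{itemize}
\end{definition}

If $Y$ splits $X$, then $Y$ and $X-Y$ are locally coupled with $O=0$. The next lemma compares two different splittings.

\begin{lemma}\label{lem:local}
Suppose that $U$ and $V$ both split $X$. Suppose also that, for each $r\ge s$, almost surely $U_r\perp X_r-U_r$ and $V_r\perp X_r-V_r$. Then $U$ and $V$ are locally coupled.
\end{lemma}

\begin{proof}
The processes $U$ and $X-U$ have no common jumps, so every jump of $U$ equals the simultaneous jump of $X$. The same is true of $V$. This gives (b).

Let $\kappa_r$ and $\kappa'_r$ be predictable $[0,1]$-valued versions of $dU_{r-}/dX_{r-}$ and $dV_{r-}/dX_{r-}$. By the singularity hypothesis and Fubini's theorem, they take values in $\{0,1\}$ almost everywhere for $X_r(dx)\,dr\,dP$. Since $M^X=M^U+M^{X-U}$,
\[
M^U(f)-\int\kappa f\,dM^X=\int(1-\kappa)f\,dM^U-\int\kappa f\,dM^{X-U}.
\]
By orthogonality, the quadratic variation of the right-hand side is
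\[
2\alpha\int\pint{f^2\kappa_r(1-\kappa_r),X_r}\,dr=0 .
\]
Thus $M^U(f)=\int\kappa f\,dM^X$, and in the same way $M^V(g)=\int\kappa'g\,dM^X$. Condition (a) follows with $O_r=\kappa_r\kappa'_rX_{r-}$.
\end{proof}

\subsection{Approximate martingale functions}

Assumptions~\ref{as:growth} and~\ref{as:div} enter the proof of Theorem~\ref{thm:main}(i) only through the following lemma. It is essential that $\eps$ does not depend on $n$.

\begin{lemma}\label{lem:barrier}
Suppose that Assumptions~\ref{as:growth} and~\ref{as:div} hold, and let $\eta,R\in(0,1)$. There is $\eps>0$ such that, for every $n\ge1$, some $w\in C^\infty(\R^d)$ satisfies
\[
\Delta w\le\psi_0(w),\qquad\eta\le w\le n,\qquad w=n\text{ on }B(0,\eps),\qquad w=\eta\text{ outside }B(0,R).
\]
\end{lemma}

\begin{proof}
Let $W$ be the radial solution of $\Delta W=\frac14\psi_0(W)$ that has value $\eta$ and radial derivative $0$ on the sphere $|x|=R/2$, continued towards the origin. By Lemma~\ref{lem:ode}, $W$ increases to infinity as $|x|$ decreases to some radius $2\eps>0$. Put $W=\eta$ for $|x|\ge R/2$ and $W=\infty$ for $|x|\le2\eps$.

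The function $\widetilde w=W\wedge n$ is Lipschitz. It is $C^1$ across $|x|=R/2$, and taking the minimum with $n$ adds a nonpositive measure to the Laplacian. Hence $\Delta\widetilde w\le\frac14\psi_0(\widetilde w)$ in the sense of distributions.

Let $w$ be a mollification of $\widetilde w$ with radius $\delta<\eps$. Since $\widetilde w$ is Lipschitz and $\widetilde w\ge\eta$, we can take $\delta$ so small that $\widetilde w\le2w(x)$ on $B(x,\delta)$ for every $x$. Then \eqref{eq:elementary} gives $\Delta w\le\frac14\psi_0(2w)\le\psi_0(w)$. The other properties are inherited from $\widetilde w$.
\end{proof}

\subsection{Spine decomposition}\label{sec:spine}

When $\alpha>0$, let $\N_x$ be the excursion measure of Dynkin and Kuznetsov \cite{DK}. It satisfies $\N_x[1-e^{-\pint{f,X_t}}]=u_f(x,t)$ for $t>0$, the analogous identity for several times, and $\N_x[\pint{f,X_t}]=P_{\delta_x}[\pint{f,X_t}]$.

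Let $\xi$ be a continuous path defined on a bounded time interval. Along this interval, issue measure-valued processes according to a Poisson random measure with intensity
\begin{equation}\label{eq:dressing}
dr\times\Big(2\alpha\,\N_{\xi_r}+\int_{(0,\infty)}\Pi(dy)\,y\,P_{y\delta_{\xi_r}}\Big).
\end{equation}
A process issued at time $r$ starts at that time and runs indefinitely. We call the sum of all these processes the \emph{dressing} of $\xi$. We regard laws of measure-valued processes as measures on the $\sigma$-algebra generated by the coordinates.

The following form of the spine decomposition is well known \cite{DP,Ev,EKW}. We recall the argument, because we need it for functionals of the entire future.

\begin{lemma}\label{lem:spine}
Let $\mu\ne0$ and $t>0$. Let $\xi$ be a Brownian motion on $[0,t]$ with initial law $\mu/|\mu|$. Let $\Gamma$ be the sum of the dressing of $\xi$ and an independent process with law $P_\mu$. Then, for all nonnegative measurable $h$ and $\Phi$,
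\begin{equation}\label{eq:palm}
P_\mu\big[\pint{h,X_t}\,\Phi(X)\big]=e^{\beta t}|\mu|\,P\big[h(\xi_t)\,\Phi(\Gamma)\big].
\end{equation}
\end{lemma}

\begin{proof}
It is enough to take $h$ bounded and $\Phi(X)=\exp(-\sum_i\pint{f_i,X_{t_i}})$, with finitely many bounded $f_i\ge0$. Let $u(r,x)$ be minus the logarithm of the expectation of $\exp(-\sum_{t_i>r}\pint{f_i,X_{t_i}})$ for a process started from $\delta_x$ at time $r$.

Add the test function $\theta h$ at time $t$ and differentiate the mild equation at $\theta=0$. The result is a linear equation with bounded potential $\psi'(u)$. By the Feynman--Kac formula, the left-hand side of \eqref{eq:palm} equals
\[
P_\mu[\Phi]\;e^{\beta t}|\mu|\;P\Big[h(\xi_t)\exp\Big(-\int_0^t\psi_0'(u(r,\xi_r))\,dr\Big)\Big].
\]
By Campbell's formula and \eqref{eq:psiprime}, the last exponential is the conditional expectation, given $\xi$, of $\Phi$ evaluated at the dressing.
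\end{proof}

\section{Proofs of the main results}

\subsection{Reduction to a core statement}\label{sec:reduction}

In this section and the next, Assumptions~\ref{as:growth} and~\ref{as:div} are in force. We deduce Theorem~\ref{thm:main}(i) from the following separation property, which is proved in Section~\ref{sec:separation}.

\begin{proposition}\label{pro:sep}
Let $U$ and $V$ be locally coupled $(\F_t)$-superprocesses on $[s,\infty)$ with $U_s(\supp V_s)=0$ almost surely. Then, for every $T\ge s$,
\[
U_T(\supp V_T)=0\qquad\text{almost surely.}
\]
\end{proposition}

Its first consequence is a pathwise uniqueness statement.

\begin{lemma}\label{lem:unique}
Suppose that $Y$ and $Y'$ split the same $(\F_t)$-superprocess $X$ on $[s,\infty)$. Suppose also that, almost surely, $Y_s=Y'_s$ and $Y_s(\supp(X_s-Y_s))=0$. Then, for each $t\ge s$, almost surely,
\[
Y_t=Y_t'\qquad\text{and}\qquad Y_t(\supp(X_t-Y_t))=0 .
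\]
\end{lemma}

\begin{proof}
Proposition~\ref{pro:sep}, applied to $(Y,X-Y)$, gives the second assertion. In particular, $Y_t\perp X_t-Y_t$ almost surely for each $t$. The same holds for $Y'$.

By Lemma~\ref{lem:local}, the processes $U=Y$ and $V=X-Y'$ are therefore locally coupled. A second application of Proposition~\ref{pro:sep} shows that $Y_t$ is carried by the complement of $\supp(X_t-Y'_t)$. On that set $X_t$ and $Y_t'$ coincide. Since $Y_t\le X_t$, we obtain $Y_t\le Y_t'$. The reverse inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Step 1: two genealogies in one filtration.} The process $X$ is Markov with respect to $(\cH_t)$. Hence $\cH_t$ and $\cX_\infty$ are conditionally independent given $\cX_t$, that is,
\begin{equation}\label{eq:immersion}
P[\Phi\,|\,\cX_\infty]=P[\Phi\,|\,\cX_t]\qquad\text{for bounded $\cH_t$-measurable }\Phi .
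\end{equation}
Use a regular conditional distribution to construct $(X,H,H')$ so that $H$ and $H'$ are conditionally independent given $X$, and each has the conditional law of the historical process. Let $\Phi$, $\Phi'$ and $\Psi$ be bounded and measurable for $\cH_t$, $\cH'_t$ and $\cH_\infty$, respectively. Conditional independence and \eqref{eq:immersion} give $P[\Phi'|\cH_\infty]=P[\Phi'|\cX_t]$. Therefore
\[
P[\Psi\Phi\Phi']=P\big[\Psi\,\Phi\,P[\Phi'|\cX_t]\big]=P\big[P[\Psi|\cH_t]\,\Phi\,P[\Phi'|\cX_t]\big]=P\big[P[\Psi|\cH_t]\,\Phi\Phi'\big].
\]
So $P[\Psi|\cH_t\vee\cH'_t]=P[\Psi|\cH_t]$, and the same holds with $H$ and $H'$ exchanged. Let $(\F_t)$ be the usual augmentation of $(\cH_t\vee\cH_t')$. It follows that every process of the form \eqref{eq:family}, built from $H$ or from $H'$, splits $X$ with respect to $(\F_t)$.

\emph{Step 2: the two genealogies agree.} Fix times $0=s_0\le s_1<s_2<\cdots$ and open sets $A_1,A_2,\ldots$ in $\R^d$. For $k\ge0$ and $t\ge s_k$, let
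\[
Y_t^k(A)=H_t(\{\omega\colon\omega_{s_i}\in A_i\text{ for }1\le i\le k,\ \omega_t\in A\}),
\]
and define $Y'^{\,k}$ from $H'$ in the same way. We claim that, for each $t\ge s_k$, almost surely,
\begin{equation}\label{eq:induction}
Y^k_t=Y'^{\,k}_t\qquad\text{and}\qquad Y^k_t(\supp(X_t-Y^k_t))=0 .
\end{equation}
For $k=0$ this is trivial, because $Y^0=Y'^{\,0}=X$. Assume it for $k-1$, and put $s=s_k$. Then $Y^k_s=\one_{A_k}Y_s^{k-1}=Y'^{\,k}_s$. Since $A_k$ is open,
\[
\supp(X_s-Y^k_s)\subseteq\supp(X_s-Y^{k-1}_s)\cup(\R^d\setminus A_k),
\]
and the right-hand side is null for $Y_s^k$. Lemma~\ref{lem:unique} now yields \eqref{eq:induction}.

Countably many cylinder sets of this kind form a generating $\pi$-system for the paths stopped at time $t$. Hence $H_t=H'_t$ almost surely.

\emph{Step 3: measurability.} Two conditionally independent copies can agree almost surely only if their conditional law is a point mass. Thus $H_t$ is $\cX_\infty$-measurable for every $t$. By \eqref{eq:immersion}, every bounded $\cH_t$-measurable $\Phi$ then satisfies $\Phi=P[\Phi|\cX_\infty]=P[\Phi|\cX_t]$.
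\end{proof}

\subsection{A martingale function along the spine}\label{sec:separation}

\begin{proof}[Proof of Proposition~\ref{pro:sep}]
Fix $\eta,R,\theta\in(0,1)$, and let $\eps$ be given by Lemma~\ref{lem:barrier}. For $n\ge1$, let $w$ be the function from that lemma. For $r\in[s,T]$ and $x\in\R^d$, define
\[
\lambda_r=e^{|\beta|(T-r)},\qquad g_{r,x}=\lambda_r\,w(\cdot-x),\qquad F_r(x)=e^{-\pint{g_{r,x},V_r}} .
\]
We study $P[\pint{F_r,U_r}]$. Up to normalisation, this is the mean of $F_r$ at the position of a spine of $U$. To localise in space we use the weight $\varphi(x)=\exp(-\theta\sqrt{1+|x|^2})$, which satisfies $|\nabla\varphi|\le\theta\varphi$ and $\Delta\varphi\ge-d\theta\varphi$.

\emph{Step 1: the drift.} By \eqref{eq:MP} and It\^o's formula, $F(x)$ is a semimartingale with drift $F_r(x)A_r(x)\,dr$, where
\[
A_r(x)=\pint{|\beta|g_{r,x}-\tfrac12\Delta g_{r,x}+\psi(g_{r,x}),V_r}.
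\]
Since $\lambda_r\ge1$, \eqref{eq:elementary} and Lemma~\ref{lem:barrier} give $\psi_0(g_{r,x})\ge\Delta g_{r,x}$. Hence $A_r(x)\ge\frac12\pint{\Delta g_{r,x},V_r}$. On the other hand, differentiation in $x$ gives
\[
\Delta F_r(x)=\frac{|\nabla F_r(x)|^2}{F_r(x)}-F_r(x)\pint{\Delta g_{r,x},V_r}.
\]
Therefore $F_rA_r+\frac12\Delta F_r\ge|\nabla F_r|^2/(2F_r)$. Completing the square, we obtain
\begin{equation}\label{eq:drift}
\varphi F_rA_r+\tfrac12\Delta(\varphi F_r)\ge\varphi\Big(\frac{|\nabla F_r|^2}{2F_r}-\theta|\nabla F_r|-\frac{d\theta}2F_r\Big)\ge-d\theta\,\varphi F_r .
\end{equation}
Note that $F_r\le e^{-\eta|V_r|}$ and that the derivatives of $w$ are bounded. So, for fixed $n$, the functions $F_rA_r$, $\nabla F_r$ and $\Delta F_r$ are bounded by deterministic constants.

\emph{Step 2: the covariation.} Let $\rho$ be a smooth probability density supported in $B(0,\delta)$, where $\delta<\eps/2$. Put
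\[
U^\delta_r(x)=\pint{\rho(\cdot-x),U_r},\qquad V^\delta_r(x)=\pint{\rho(\cdot-x),V_r}.
\]
For fixed $x$, the real semimartingale $U^\delta(x)$ has drift $(\frac12\Delta U_r^\delta+\beta U_r^\delta)(x)\,dr$. Consider its quadratic covariation with $F(x)$. By Definition~\ref{def:local}(a), the continuous part of the covariation is
\[
-2\alpha\int F_r(x)\,\pint{g_{r,x}\,\rho(\cdot-x),O_r}\,dr .
\]
By Definition~\ref{def:local}(b), the covariation jumps only when $U$ and $V$ have a common jump $y\delta_{x'}$, and then it jumps by
\[
-F_{r-}(x)\big(1-e^{-yg_{r,x}(x')}\big)\,y\,\rho(x'-x).
\]
Thus the covariation is nonincreasing. To bound its decrease, use $O_r\le V_{r-}$ and $g_{r,x}\le\lambda_sn$, and sum over all jumps of $V$ instead of only the common ones. By \eqref{eq:psiprime}, the expected decrease over any time interval is at most the integral over that interval of
\[
\psi_0'(\lambda_sn)\,P\big[F_r(x)V_r^\delta(x)\big]\,dr .
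\]

Let $b=d\theta-\beta$, and apply integration by parts to $e^{br}F_r(x)U^\delta_r(x)$. The local martingale that appears has an integrable supremum on $[s,T]$. This follows from \eqref{eq:mass}, the bounds at the end of Step~1 and the estimate just obtained. So it is a martingale, and at each $x$ we have
\begin{multline*}
e^{bT}P[F_TU_T^\delta]-e^{bs}P[F_sU_s^\delta]\\
\ge\int_s^Te^{br}\,P\Big[F_rA_rU_r^\delta+\tfrac12F_r\Delta U_r^\delta+d\theta F_rU_r^\delta-\psi_0'(\lambda_sn)F_rV_r^\delta\Big]\,dr .
\end{multline*}
Multiply by $\varphi(x)$ and integrate over $x$. Fubini's theorem applies, because the integrals of $U^\delta_r$, $|\Delta U^\delta_r|$ and $V_r^\delta$ are bounded by constant multiples of $|U_r|+|V_r|$. Move the Laplacian onto $\varphi F_r$. By \eqref{eq:drift}, the first three terms on the right then make a nonnegative contribution. Using \eqref{eq:elementary}, we arrive at
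\begin{equation}\label{eq:almostsub}
e^{bT}P\Big[\int\varphi F_TU_T^\delta\,dx\Big]\ge e^{bs}P\Big[\int\varphi F_sU_s^\delta\,dx\Big]-Cn\int_s^TP\Big[\int\varphi F_rV_r^\delta\,dx\Big]dr,
\end{equation}
where $C$ depends on neither $n$ nor $\delta$.

\emph{Step 3: the error vanishes.} Partition $\R^d$ into congruent cubes $Q$ of diameter less than $\eps/2$. Let $\varphi_Q$ be the supremum of $\varphi$ over the $\eps$-neighbourhood of $Q$, so that $\sum_Q\varphi_Q<\infty$.

If $x'\in Q$ and $|x-x'|<\delta$, then $Q\subseteq B(x,\eps)$, and therefore $F_r(x)\le e^{-nV_r(Q)}$. Consequently the last term in \eqref{eq:almostsub} is at most
\[
e_n:=C\sum_Q\varphi_Q\int_s^TP\big[nV_r(Q)\,e^{-nV_r(Q)}\big]\,dr .
\]
For each $m\ge0$, the number $nme^{-nm}$ is at most $1$ and tends to $0$ as $n\to\infty$. By dominated convergence, $e_n\to0$.

\emph{Step 4: conclusion.} Letting $\delta\downarrow0$ in \eqref{eq:almostsub} gives
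\[
e^{bT}P\big[\pint{\varphi F_T,U_T}\big]\ge e^{bs}P\big[\pint{\varphi F_s,U_s}\big]-e_n .
\]
The properties of $w$ imply
\[
F_T(x)\le e^{-nV_T(B(x,\eps))},\qquad F_s(x)\ge e^{-\lambda_s\eta|V_s|}\,\one_{\{V_s(B(x,R))=0\}} .
\]
The first bound tends to zero as $n\to\infty$ whenever $x\in\supp V_T$. Hence
\[
e^{bT}P\big[U_T(\R^d\setminus\supp V_T)\big]\ge e^{bs}P\Big[e^{-\lambda_s\eta|V_s|}\int\varphi(x)\one_{\{V_s(B(x,R))=0\}}\,U_s(dx)\Big].
\]
This inequality no longer involves $\eps$, so we may let $\eta$, $R$ and $\theta$ tend to zero. Since $U_s(\supp V_s)=0$, the right-hand side converges to $e^{-\beta s}P[|U_s|]$. By \eqref{eq:mass}, this equals $e^{-\beta T}P[|U_T|]$. Thus
\[
P\big[U_T(\R^d\setminus\supp V_T)\big]\ge P[|U_T|],
\]
which proves the proposition.
\end{proof}

\subsection{A skeleton with three branches}\label{sec:regraft}

In this section we suppose that Assumption~\ref{as:div} fails. Assumption~\ref{as:growth} is used only in the proof of Corollary~\ref{cor:skeleton}. For $\tau\in(0,2]$, let
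\[
k(\tau)=\tau^{1-d/2}+\int_\tau^2\sigma^{-d/2}\,d\sigma .
\]
We first observe that
\begin{equation}\label{eq:kint}
\int_0^2\psi_0'(k(\tau))\,d\tau<\infty .
\end{equation}
For $d\le2$ this follows from $\psi_0'(z)\le C(1+z)$. For $d\ge3$ we have $k(\tau)\le C\tau^{1-d/2}$. After the substitution $z=\tau^{1-d/2}$, the bounds in \eqref{eq:elementary} reduce \eqref{eq:kint} to the finiteness of the integral in Assumption~\ref{as:div}.

Fix nonzero $\mu_1,\mu_2\in\M$. Let $\pi^i_t$ be the density at time $t$ of Brownian motion with initial law $\mu_i/|\mu_i|$. We define a finite nonzero measure $\bm$ in three steps.
\begin{itemize}
\item[(1)] Choose $(t,x)\in[1,2]\times\R^d$ according to the measure $e^{\beta t}\pi^1_t(x)\pi^2_t(x)\,dt\,dx$.
\item[(2)] Given $(t,x)$, take three independent paths. For $i=1,2$, the path $\xi^i$ is a Brownian motion on $[0,t]$ with initial law $\mu_i/|\mu_i|$, conditioned to end at $x$. The path $\xi^3$ is a Brownian motion on $[t,3]$ started at $x$.
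\item[(3)] Given the paths, take three independent processes. The process $U$ is the dressing of $\xi^1$ plus an independent process with law $P_{\mu_1}$. The process $V$ is the dressing of $\xi^2$ plus an independent process with law $P_{\mu_2}$. The process $I$ is the dressing of $\xi^3$.
\end{itemize}

\begin{proposition}\label{pro:regraft}
Under $\bm$, the laws of $(U+I,V)$ and of $(U,V+I)$ are both absolutely continuous with respect to $P_{\mu_1}\otimes P_{\mu_2}$.
\end{proposition}

\begin{proof}
The construction is symmetric, so we treat only $(U+I,V)$.

\emph{Step 1: approximating densities.} Under a probability measure $\bB$, let $\xi$ be a Brownian motion on $[0,3]$ with initial law $\mu_1/|\mu_1|$. Let $\Gamma$ be its dressing plus an independent process with law $P_{\mu_1}$. Let $V$ have law $P_{\mu_2}$ and be independent of $(\xi,\Gamma)$. By Lemma~\ref{lem:spine} with $h=1$, the law of $(\Gamma,V)$ under $\bB$ is absolutely continuous with respect to $P_{\mu_1}\otimes P_{\mu_2}$.

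For $\eps\in(0,1)$, define
\[
f_\eps=\frac1{|\mu_2|}\int_1^2\pint{p_\eps(\xi_t-\cdot),V_t}\,dt .
\]
We apply Lemma~\ref{lem:spine} to $V$. It shows that $f_\eps\bB$ is the marginal, on $(\xi,\Gamma,V)$, of a measure $\bm_\eps$ described as follows.

Let $\xi'$ be a Brownian motion with initial law $\mu_2/|\mu_2|$, independent of $\xi$. Weight the product of Lebesgue measure $dt$ on $[1,2]$ and the law of $(\xi,\xi')$ by $e^{\beta t}p_\eps(\xi_t-\xi'_t)$. Given $(t,\xi,\xi')$, construct $\Gamma$ from $\xi$ as before. Independently, let $V$ be the dressing of $\xi'|_{[0,t]}$ plus an independent process with law $P_{\mu_2}$.

For the unweighted Brownian motions,
\begin{equation}\label{eq:normal}
P[p_\eps(\xi_t-\xi'_t)]=\frac1{|\mu_1||\mu_2|}\iint p_{2t+\eps}(x-x')\,\mu_1(dx)\,\mu_2(dx')\in[c,C],
\end{equation}
uniformly in $t\in[1,2]$ and $\eps\in(0,1)$. In particular, the total mass of $\bm_\eps$ is bounded.

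\emph{Step 2: uniform integrability.} We have $\bB[f_\eps;f_\eps>K]=\bm_\eps(f_\eps>K)$, so we estimate $f_\eps$ under $\bm_\eps$.

Let $\mathcal G$ be generated by $t$ and by the birth times $r$ and initial masses $y$ of those immigrants in $V$ that come from the $\Pi$-term of \eqref{eq:dressing}. The immigration rate does not depend on position. So, given $t$, the pairs $(t-r,y)$ form a Poisson process with intensity $d\tau\,y\,\Pi(dy)$ on $(0,t)\times(0,\infty)$, and this process is independent of $(\xi,\xi')$.

Given the paths, a unit of mass issued at time $r<t$ contributes on average
\[
\frac1{|\mu_2|}\int_{r\vee1}^2e^{\beta(t'-r)}\,p_{t'-r+\eps}(\xi_{t'}-\xi'_r)\,dt'
\]
to $f_\eps$. To average this over the paths, we compute for the unweighted Brownian motions:
\begin{align*}
P\big[p_{t'-r+\eps}(\xi_{t'}-\xi'_r)\,p_\eps(\xi_t-\xi'_t)\big]
&=P\big[p_{t'-r+\eps}(\xi_{t'}-\xi'_r)\,p_{t-r+\eps}(\xi_t-\xi'_r)\big]\\
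&\le C\,(t\vee t'-r)^{-d/2}.
\end{align*}
In the last line, the factor belonging to the later of the times $t$ and $t'$ is bounded by its supremum. The other factor has bounded expectation, because $t\wedge t'\ge1$ and so $\xi_{t\wedge t'}$ has a bounded density.

Integrate over $t'$ and use \eqref{eq:normal}. Given $t$, the mean contribution of a unit of mass issued at time $r$ is then at most $Ck(t-r)$. The summand with law $P_{\mu_2}$ contributes at most $C$, since its mean density is bounded at all times in $[1,2]$. Hence the conditional mean of $f_\eps$ given $\mathcal G$ is stochastically dominated by $CS$, where
\[
S=1+2\alpha\int_0^2k(\tau)\,d\tau+\sum_jy_j\,k(\tau_j).
\]
Here $(\tau_j,y_j)$ are the points of a Poisson process on $(0,2)\times(0,\infty)$ with intensity $d\tau\,y\,\Pi(dy)$. The law of $S$ does not depend on $\eps$. By Campbell's formula and \eqref{eq:psiprime},
\[
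P\big[e^{-\sigma S}\big]=\exp\Big(-\sigma-\int_0^2\psi_0'(\sigma k(\tau))\,d\tau\Big).
\]
By \eqref{eq:kint} and dominated convergence, this tends to $1$ as $\sigma\downarrow0$. So $S<\infty$ almost surely. The conditional Markov inequality now gives
\[
\sup_{\eps}\bB[f_\eps;f_\eps>K]\le C\,P\big[1\wedge(CS/K)\big]\longrightarrow0\qquad\text{as }K\to\infty .
\]
Thus $(f_\eps)$ is uniformly integrable. By the Dunford--Pettis theorem, $f_\eps$ converges weakly in $L^1(\bB)$ to some $f\ge0$ along a sequence $\eps\downarrow0$.

\emph{Step 3: identification of the limit.} Let $\Phi_1$ and $\Phi_2$ be measurable functionals with values in $[0,1]$. Let $\bm^{t,x}$ be the conditional law given $(t,x)$ in the construction of $\bm$, and put
\[
a_t(x)=\pi_t^1(x)\,\bm^{t,x}[\Phi_1(U+I)],\qquad b_t(x)=\pi_t^2(x)\,\bm^{t,x}[\Phi_2(V)].
\]
Conditionally on $\xi_t=x$, the path $\xi$ is distributed as the concatenation of $\xi^1$ and $\xi^3$. Therefore $\Gamma$ is conditionally distributed as $U+I$, and Step~1 gives
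\[
\bB\big[f_\eps\,\Phi_1(\Gamma)\Phi_2(V)\big]=\int_1^2e^{\beta t}\int a_t(x)\,(p_\eps*b_t)(x)\,dx\,dt .
\]
The functions $a_t$ and $b_t$ are bounded in $L^1\cap L^\infty$, uniformly in $t\in[1,2]$. Moreover, $p_\eps*b_t\to b_t$ in $L^1$. Passing to the limit, we find
\[
\bB\big[f\,\Phi_1(\Gamma)\Phi_2(V)\big]=\int_1^2e^{\beta t}\int a_t(x)b_t(x)\,dx\,dt=\bm\big[\Phi_1(U+I)\Phi_2(V)\big].
\]
So the law of $(U+I,V)$ under $\bm$ is the law of $(\Gamma,V)$ under $f\bB$. By Step~1, this law is absolutely continuous with respect to $P_{\mu_1}\otimes P_{\mu_2}$.
\end{proof}

We record the consequence that we need.

\begin{lemma}\label{lem:nofunction}
Let $\Psi$ be a measurable real functional such that $\bm(\Psi(U+I)\ne\Psi(U))>0$ for all nonzero $\mu_1$ and $\mu_2$. Let $X_0=\mu\neq0$, let $A$ be an open half-space, and put
\[
Y_r(\cdot)=H_{1+r}(\{\omega\colon\omega_1\in A,\ \omega_{1+r}\in\cdot\}),\qquad r\ge0 .
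\]
Then $\Psi(Y)$ is not $\cX_\infty$-measurable.
\end{lemma}

\begin{proof}
The measure $X_1$ has the law of a sum of two independent measures, each obtained by starting from $\mu/2$. Each summand charges any given nonempty open set with positive probability, because its mean density is positive. Hence, with positive probability, both $\one_AX_1$ and $\one_{A^c}X_1$ are nonzero. Given $\cH_1$, the processes $Y$ and $X_{1+\cdot}-Y$ are independent super-Brownian motions started from these two measures.

Suppose that $\Psi(Y)$ is almost surely a measurable function of $X$. Condition on $\cH_1$ and fix a suitable realisation of the past. This yields nonzero $\mu_1,\mu_2$ and a measurable functional $\Theta$ such that
\[
\Psi(X^1)=\Theta(X^1+X^2)\qquad\text{for $P_{\mu_1}\otimes P_{\mu_2}$-almost every }(X^1,X^2).
\]
By Proposition~\ref{pro:regraft}, this identity applies to both $(U+I,V)$ and $(U,V+I)$. Hence
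\[
\Psi(U+I)=\Theta(U+V+I)=\Psi(U)\qquad\bm\text{-almost everywhere,}
\]
which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $\Psi(U)=|U_3|$. Since $\psi_0\not\equiv0$, the dressing $I$ has positive mass at time $3$ on a set of positive $\bm$-measure. Lemma~\ref{lem:nofunction} therefore exhibits an $\cH_\infty$-measurable random variable that is not $\cX_\infty$-measurable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skeleton}]
If Assumption~\ref{as:div} holds, apply Theorem~\ref{thm:main}(i). Suppose that it fails.

Assumption~\ref{as:growth} gives $\int^\infty dz/\psi(z)<\infty$. By Grey \cite{Gr}, $P_\mu(X_T=0)=e^{-v(T)|\mu|}$, where $v(T)$ decreases to the positive root $z^*$ of $\psi$ as $T\to\infty$. Let $\Psi(U)$ be the indicator of the event that $U_T\ne0$ for all integers $T\ge4$.

Given the three paths, $U$ and $I$ are independent. By Campbell's formula, they die out with respective probabilities
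\[
e^{-z^*|\mu_1|-t\psi_0'(z^*)}>0\qquad\text{and}\qquad e^{-(3-t)\psi_0'(z^*)}<1 .
\]
Hence $\bm(\Psi(U)=0,\ \Psi(U+I)=1)>0$. By Lemma~\ref{lem:nofunction}, $S_{1,A}\notin\cX_\infty$ for every open half-space $A$.
\end{proof}

\section{Examples}\label{sec:examples}

Assumption~\ref{as:growth} holds in all the examples below, so Theorem~\ref{thm:main} gives a complete answer in each. The value of $\beta$ plays no role.

\begin{example}[A quadratic part]
Let $\alpha>0$, and let $\Pi$ be arbitrary. Then $\psi_0(z)$ is comparable to $z^2$ for $z\ge1$. The integral in Assumption~\ref{as:div} diverges exactly when $d/(d-2)\le2$, that is, when $d\ge4$. This proves Corollary~\ref{cor:four}.
\end{example}

\begin{example}[Stable branching]
Let $\psi_0(z)=z^{1+\gamma}$ with $\gamma\in(0,1]$. The genealogy can be recovered if and only if
\[
d\ge2+\frac2\gamma .
\]
For every $d\ge4$, the critical index $\gamma=2/(d-2)$ thus lies on the side of recovery.
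\end{example}

\begin{example}[Logarithmic corrections in dimension four]
Let $d=4$ and $\alpha=0$. For $\kappa>1$, let $\Pi(dy)=y^{-3}(\log(1/y))^{-\kappa}\,dy$ on $(0,1/2)$. Then $\psi_0$ is regularly varying with index $2$, and $\psi_0(z)$ is comparable to $z^2(\log z)^{1-\kappa}$ for large $z$. The genealogy can be recovered if and only if $\kappa\le2$. All these mechanisms have finite variance and the same index, so neither of these features decides the question.
\end{example}

\appendix
\section{Appendix}

\subsection{Blow-up of radial solutions}

The following statement belongs to the theory of removable singularities \cite{BV,VV}. We prove it here under our hypotheses.

\begin{lemma}\label{lem:ode}
Suppose that Assumptions~\ref{as:growth} and~\ref{as:div} hold, and let $\eta,r_0>0$. Consider the solution of
\[
W''+\frac{d-1}rW'=\tfrac14\psi_0(W),\qquad W(r_0)=\eta,\quad W'(r_0)=0,
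\]
for $r<r_0$. It increases to infinity as $r$ decreases to some strictly positive radius.
\end{lemma}

\begin{proof}
Put $q=d/(d-2)$, $s=r^{2-d}$ and $v(s)=W(r)$. The equation becomes
\[
v''(s)=c\,s^{-1-q}\,\psi_0(v(s)),\qquad s\ge s_0:=r_0^{2-d},
\]
with $v(s_0)=\eta$ and $v'(s_0)=0$. Thus $v$ is increasing and strictly convex, and it can be continued for as long as it stays bounded. Suppose, for a contradiction, that $v$ is finite on all of $[s_0,\infty)$.

By convexity, $v(s)\ge cs$ for large $s$. Assumption~\ref{as:div} then gives $v'(s)\to\infty$, and so $z(s):=v(s)/s\to\infty$. Since $(s^2z')'=sv''>0$, the function $s^2z'$ is increasing, and it must eventually be positive. For all large $s$ we therefore have $z\ge1$ and $z'>0$. By Assumption~\ref{as:growth}, we also have
\begin{equation}\label{eq:odelower}
v''(s)\ge c\,s^{-1-q}\,\psi_0(s)\,z(s)^p .
\end{equation}
Let $z_k=z(2^k)$ and $a_k=2^{-kq}\psi_0(2^k)$. By \eqref{eq:elementary} and Assumption~\ref{as:div}, $\sum_ka_k=\infty$. We derive two bounds on $a_k$, valid for large $k$.

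First, for $s\in[2^k,2^{k+1}]$, inequality \eqref{eq:odelower} gives
\[
s^2z'(s)\ge\int_{2^{k-1}}^{2^k}\sigma v''(\sigma)\,d\sigma\ge c\,2^ka_k\,z_{k-1}^p .
\]
Integrating over this interval, we get
\begin{equation}\label{eq:first}
a_k\le C\,(z_{k+1}-z_k)\,z_{k-1}^{-p}.
\end{equation}

Second, let $h(\tau)=v(2^k(1+\tau))/v(2^k)$ for $\tau\in[0,1]$. Then $h(0)=1$ and $h'\ge0$. By \eqref{eq:odelower}, $h''\ge\Lambda h^p$ with $\Lambda=c\,a_kz_k^{p-1}$. Multiplying by $h'$ and integrating gives $h'^{\,2}\ge\frac{2\Lambda}{p+1}(h^{p+1}-1)$. Hence
\[
\Big(\frac{2\Lambda}{p+1}\Big)^{1/2}\le\int_1^\infty\frac{dh}{\sqrt{h^{p+1}-1}}<\infty,
\]
and therefore
\begin{equation}\label{eq:second}
a_k\le C\,z_k^{1-p}\le C\,z_{k-1}^{1-p}.
\end{equation}

Use \eqref{eq:first} when $z_{k+1}\le2z_{k-1}$, and use \eqref{eq:second} otherwise. In both cases,
\[
a_k\le C\big(z_{k-1}^{1-p}-z_{k+1}^{1-p}\big).
\]
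The sum of the right-hand side telescopes, so $\sum_ka_k<\infty$. This is the required contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEP} M.~T. Barlow, S.~N. Evans and E.~A. Perkins. Collision local times and measure-valued processes. \emph{Canad. J. Math.} 43 (1991).

\bibitem{BP} M.~T. Barlow and E.~A. Perkins. On the filtration of historical Brownian motion. \emph{Ann. Probab.} 22 (1994).

\bibitem{BKM} J.~Berestycki, A.~E. Kyprianou and A.~Murillo-Salas. The prolific backbone for supercritical superprocesses. \emph{Stochastic Process. Appl.} 121 (2011).

\bibitem{BV} H.~Brezis and L.~V\'eron. Removable singularities for some nonlinear elliptic equations. \emph{Arch. Rational Mech. Anal.} 75 (1980/81).

\bibitem{DP} D.~A. Dawson and E.~A. Perkins. Historical processes. \emph{Mem. Amer. Math. Soc.} 93, no.~454 (1991).

\bibitem{Dy} E.~B. Dynkin. Path processes and historical superprocesses. \emph{Probab. Theory Related Fields} 90 (1991).

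\bibitem{DK} E.~B. Dynkin and S.~E. Kuznetsov. $\N$-measures for branching exit Markov systems and their applications to differential equations. \emph{Probab. Theory Related Fields} 130 (2004).

\bibitem{EKW} M.~Eckhoff, A.~E. Kyprianou and M.~Winkel. Spines, skeletons and the strong law of large numbers for superdiffusions. \emph{Ann. Probab.} 43 (2015).

\bibitem{ER} N.~El Karoui and S.~Roelly. Propri\'et\'es de martingales, explosion et repr\'esentation de L\'evy--Khintchine d'une classe de processus de branchement \`a valeurs mesures. \emph{Stochastic Process. Appl.} 38 (1991).

\bibitem{EnP} J.~Engl\"ander and R.~G. Pinsky. On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching. \emph{Ann. Probab.} 27 (1999).

\bibitem{Ev} S.~N. Evans. Two representations of a conditioned superprocess. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993).

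\bibitem{EO} S.~N. Evans and N.~O'Connell. Weighted occupation time for branching particle systems and a representation for the supercritical superprocess. \emph{Canad. Math. Bull.} 37 (1994).

\bibitem{EP} S.~N. Evans and E.~A. Perkins. Measure-valued branching diffusions with singular interactions. \emph{Canad. J. Math.} 46 (1994).

\bibitem{Gr} D.~R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11 (1974).

\bibitem{Is} I.~Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988).

\bibitem{Li} Z.~Li. \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995).

\bibitem{VV} J.~L. V\'azquez and L.~V\'eron. Isolated singularities of some semilinear elliptic equations. \emph{J. Differential Equations} 60 (1985).

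\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971).

\end{thebibliography}

\end{document}
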